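\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Folded Reed-Solomon Codes Achieve List Decoding Capacity:\\
A Proof by Extrapolating Syndromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guruswami and Rudra that explicit
folded Reed-Solomon codes of rate $R$ can be list decoded in polynomial time
from a fraction $1-R-\eps$ of worst-case errors. It recovers their bounds on
running time, list size and alphabet size for all $R$ and $\eps$.

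The decoder is the classical syndrome decoder for Reed-Solomon codes, except
that the recurrence fitted to the syndromes has coefficients that vary with the
index. Running the recurrence forward produces the missing syndromes, apart
from $O(1/\eps)$ of them, which are guessed. No multivariate polynomial is
interpolated and no functional equation has to be solved. The analysis uses a
count of unknowns, the invertibility of Vandermonde matrices, and the bound on
the number of roots of a polynomial.
\end{abstract}

\section{Introduction}

\subsection{Background}

To \emph{list decode} a code of block length $N$ from a fraction $\rho$ of
errors is to find all codewords that differ from a given received word in at
most $\rho N$ positions. For codes of rate $R$, lists of polynomial size are
impossible once $\rho$ exceeds $1-R$ by a constant. Guruswami and
Rudra~\cite{GR08}, building on Parvaresh and Vardy~\cite{PV05}, were the first
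to approach this limit, the \emph{list decoding capacity}, with explicit codes
and an efficient algorithm. Their codes are Reed-Solomon (RS) codes in which
each block of $m$ consecutive symbols is treated as one symbol.

Their decoder and its later simplifications have two stages. The first
interpolates a multivariate polynomial through the received word, and the second
solves the functional equation that this polynomial imposes on the message. An
older way to decode RS codes works with the error instead of the message. It
fits a linear recurrence to the syndromes, and in its classical form it reaches
only $\rho=(1-R)/2$.

\subsection{Our Results}

We show that a small change takes the older method to capacity. This gives a new
proof of the main theorem of~\cite{GR08} (Theorem~4.4 there,
Theorem~\ref{thm:capacity} here).

The argument can be told in full in a few lines. Let the RS code have length
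$n$, dimension $k$ and evaluation points $1,\g,\dots,\g^{n-1}$. The error is
determined by its syndromes $S_0,\dots,S_{n-1}$, and the decoder knows the first
$n-k$ of them. Suppose that $t$ blocks are corrupted. Pick an integer $s\ge1$
and put $w=t(m+s-1)$ and $D=\lfloor w/s\rfloor$.
\begin{enumerate}
\item By counting unknowns, there are polynomials $P_0,\dots,P_D$ of degree less
than $s$, not all zero, with $\sum_a P_a(\g^j)S_{j+a}=0$ for $0\le j<w$.
\item The left side, as a function of $j$, is a sum of at most $w$ geometric
sequences. It vanishes $w$ times in a row, so it vanishes for every $j$.
\item The last nonzero $P_a$ has fewer than $s$ roots. So the recurrence yields
all the missing syndromes after at most $s-1$ guesses.
\end{enumerate}
Only $w+D$ known syndromes are used. For $m=s^2$, this means that $(s+1)^2t$
parity symbols suffice to correct $t$ blocks, while $s^2t$ are needed even when
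the blocks are merely erased. Capacity is the limit of large $s$.

\subsection{Bibliographic Remarks}

The proof in~\cite{GR08} uses interpolation with multiplicities and root-finding
in a large extension field. Vadhan~\cite[Chap.~5]{Vad12} saw that an interpolant
linear in the message variables is enough. Guruswami~\cite{Gur11} then replaced
the extension field by a triangular linear system; the journal version is by
Guruswami and Wang~\cite{GW13}. Theirs is the simplest earlier proof we know,
and the closest to ours. It is the approach of the textbook~\cite{GRS} and, for
multiplicity codes, of the survey~\cite{KR26}. We compare the two proofs in
Section~\ref{sec:relation}.

Later work lowered the list size to a constant~\cite{KRSW23} and then to
$O(1/\eps)$~\cite{CZ24}, relying on the same decoder to find the list. Very
recently, unfolded RS codes in large characteristic were decoded up to
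capacity~\cite{BCPZZ26,Jer26}. That argument is considerably more involved;
see~\cite{HKS26}.

We borrow several ideas. Fitting a recurrence with constant coefficients is
Prony's method, which entered coding theory with Peterson~\cite{Pet60} and
Gorenstein and Zierler~\cite{GZ61}. Running it forward and inverting a transform
is the frequency-domain decoder described by Blahut~\cite{Bla79}. Finding
recurrences with varying coefficients by linear algebra is routine in computer
algebra~\cite{SZ94}. Charging $m+s-1$ for each corrupted block is Justesen's
accounting, reported in~\cite[Sec.~3.4]{GR08}. Our bound on the number of
guesses is the root count of~\cite[Lemma~6]{Gur11}.

Syndromes have been used in list decoding before, to compute the interpolation
polynomial, whose roots must then still be found~\cite{RR00,ZGA11}. Folded codes
have decoders without root-finding when the errors are random~\cite{Kra03} or
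partly random~\cite{BCDZ25}. We are not aware of earlier work that handles
worst-case errors up to capacity by extrapolating the syndromes.

\subsection{Organization}

Section~\ref{sec:frs} defines the codes, motivates the decoder and relates it to
earlier ones. Section~\ref{sec:decoding} presents and analyzes the decoder, and
Section~\ref{sec:capacity} chooses the parameters. The proofs rely on no result
cited above. Section~\ref{sec:concl} has some closing remarks.

\section{Folded Reed-Solomon Codes and Their Syndromes}
\label{sec:frs}

\subsection{Description of the codes}

Let $\F$ be the field with $q$ elements and let $\g$ generate $\F^*$. Fix an
integer $m$ with $1\le m<q$. Let $n=Nm$ be the largest multiple of $m$ below
$q$, and let $1\le k\le n$. We index words in $\F^n$ by $0,\dots,n-1$ and cut
the indices into $N$ \emph{blocks} of $m$ consecutive integers.

\begin{definition}[Folded RS code]
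The $m$-folded RS code of dimension $k$ consists of the words
$(f(1),f(\g),\dots,f(\g^{n-1}))$, where $f\in\F[X]$ has degree less than $k$.
Each block counts as one symbol. Thus the code has block length $N$, alphabet
$\F^m$ and rate $k/n$, and the distance between two words is the number of
blocks on which they differ.
\end{definition}

\begin{definition}[Syndromes]
For $x\in\F^n$ and $j\ge0$, let
\[
S_j(x)=\sum_{i=0}^{n-1}v_i\,x_i\,\g^{ij},
\qquad\text{where}\quad
v_i=\prod_{0\le l<n,\ l\ne i}(\g^i-\g^l)^{-1}.
\]
\end{definition}

The nonzero weights $v_i$ are there only to make the first $n-k$ syndromes of a
codeword vanish (Lemma~\ref{lem:syndromes}).

\subsection{Why might varying coefficients help?}

Each corrupted position $i$ contributes one geometric sequence $(\g^{ij})_j$ to
the syndromes of the error. With $tm$ such positions, the classical decoder fits
a recurrence of order $tm$ and imposes it at $tm$ consecutive indices. This uses
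$2tm$ syndromes, which is why it stops at half the distance.

Consider instead a recurrence
\[
\sum_{a=0}^{D}P_a(\g^j)\,S_{j+a}=0,\qquad \deg P_a<s .
\]
Each term now carries $s$ unknowns, so the order $D$ can be $s$ times smaller
than the number of equations. The price is that a factor $\g^{bj}$ turns the
sequence belonging to position $i$ into the one belonging to $i+b$. For
scattered errors this could multiply the number of sequences by $s$ and cancel
the gain. But a block of $m$ positions only grows to $m+s-1$ positions, a small
change when $m$ is much larger than $s$.

\subsection{Relation to the linear-algebraic decoder}
\label{sec:relation}

The proof in~\cite[Lemmas~3, 4 and 6]{Gur11} has the following steps.
\begin{enumerate}
\item[(a)] Cut the received word into overlapping windows, and interpolate
$A_0(X)+\sum_{b=1}^{s}A_b(X)Y_b$ through them, with separate degree bounds for
$A_0$ and for the other $A_b$.
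\item[(b)] Show that every nearby message $f$ satisfies
$A_0(X)+\sum_{b=1}^{s}A_b(X)f(\g^{b-1}X)=0$.
\item[(c)] Divide out a power of $X$, and argue that some $A_b$ with $b\ge1$
then has a nonzero constant term.
\item[(d)] Expand the functional equation into a second linear system, in the
coefficients of $f$, and show that this system is triangular.
\item[(e)] Show that its diagonal entries are values of a nonzero polynomial of
degree less than $s$, so that few of them vanish.
\end{enumerate}
Our three steps correspond to (a), (b) and (e), without the windows, the
multivariate polynomial or the functional equation. Steps (c) and (d) disappear,
because the object that we fit is already the rule for computing the next
unknown. The only thing we add is the textbook description of an RS code by
parity checks. This is the sense in which the present proof is simpler.

The two decoders are nevertheless related, much as Peterson's is to that of
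Welch and Berlekamp~\cite{WB86}. Indeed, let $n=q-1$, so that $v_i=-\g^i$, and
write $P_a(Z)=\sum_b p_{ab}Z^b$. Then $\sum_aP_a(\g^j)S_{j+a}(y)=S_j(z)$, where
$z_i=\sum_{a,b}p_{ab}\g^{ia-(a+1)b}y_{i-b}$ with indices modulo $n$. So fitting
the recurrence asks that $z$ be the table of values of a polynomial of low
degree, which is an interpolation problem of type (a). What we gain is a more
direct algorithm and analysis, with the same asymptotic parameters.

\section{Recurrence based decoding}
\label{sec:decoding}

\subsection{Facts about syndromes}

We need two standard facts.

\begin{lemma}
\label{lem:syndromes}
Every codeword $c$ has $S_j(c)=0$ for $0\le j<n-k$. Moreover, the linear map
$x\mapsto(S_0(x),\dots,S_{n-1}(x))$ on $\F^n$ is invertible.
\end{lemma}

\begin{proof}
If $\deg g<n$, then by Lagrange's formula $\sum_iv_i\,g(\g^i)$ is the
coefficient of $X^{n-1}$ in $g$. When $c$ encodes $f$, apply this to $g=X^jf$,
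whose degree is at most $n-2$. The matrix $(v_i\g^{ij})_{j,i}$ of the map is a
Vandermonde matrix with distinct nodes $\g^i$ and columns scaled by $v_i\ne0$.
\end{proof}

\begin{lemma}
\label{lem:geometric}
Let $U_j=\sum_{l\in L}u_l\,\g^{lj}$, where $L$ is a set of at most $w$ integers
and $u_l\in\F$. If $U_0=\dots=U_{w-1}=0$, then $U_j=0$ for all $j\ge0$.
\end{lemma}

\begin{proof}
After merging terms, we may assume that the $\g^l$ are distinct. The first $|L|$
equations then form an invertible Vandermonde system in the $u_l$, so every
$u_l$ is zero.
\end{proof}

\subsection{Fitting a recurrence}

Let $y\in\F^n$ be the received word. Fix integers $t\ge0$ and $s\ge1$, put
$w=t(m+s-1)$ and $D=\lfloor w/s\rfloor$, and assume that
\begin{equation}
\label{eq:budget}
w+D\le n-k .
\end{equation}

\noindent Algorithm {\sf Extrapolate}:
\begin{description}
\item[Step 1] (Fit) Set $T_j=S_j(y)$ for $0\le j<n-k$. Find
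$P_0,\dots,P_D\in\F[Z]$ of degree less than $s$, not all zero, such that
\begin{equation}
\label{eq:recurrence}
\sum_{a=0}^{D}P_a(\g^j)\,T_{j+a}=0
\end{equation}
for $0\le j<w$.
\item[Step 2] (Run forward) Let $d$ be the largest index with $P_d\ne0$. For
$j=n-k-d,\dots,n-1-d$ in turn, solve \eqref{eq:recurrence} for $T_{j+d}$. If
$P_d(\g^j)=0$, branch instead on all $q$ values of $T_{j+d}$.
\item[Step 3] (Invert) On each branch, compute the word $e$ with $S_j(e)=T_j$
for $0\le j<n$. Output $y-e$ if it is a codeword within distance $t$ of $y$.
\end{description}

By \eqref{eq:budget}, Step~1 involves only the $T_j$ already set, and Step~2
only indices $j\ge0$. Step~1 has a solution, since it is a homogeneous linear
system with $w$ equations and $s(D+1)>w$ unknowns. The key point is that every
error we are looking for obeys the fitted recurrence at all indices.

\begin{lemma}
\label{lem:persist}
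Let $c$ be a codeword within distance $t$ of $y$, and let $e=y-c$. Then
$S_j(e)=T_j$ for $0\le j<n-k$, and
\[
\sum_{a=0}^{D}P_a(\g^j)\,S_{j+a}(e)=0\qquad\text{for all } j\ge0 .
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:syndromes}. Call the displayed sum
$U_j$. By the first claim and Step~1, $U_j=0$ for $0\le j<w$. Writing
$P_a(Z)=\sum_{b<s}p_{ab}Z^b$, we have
\[
U_j=\sum_{i:\,e_i\ne0}\ \sum_{b=0}^{s-1}
\Bigl(v_i\,e_i\sum_{a=0}^{D}p_{ab}\,\g^{ia}\Bigr)\,\g^{(i+b)j}.
\]
The factor in parentheses does not depend on $j$. The indices $i$ lie in at most
$t$ blocks, so $i+b$ takes at most $t(m+s-1)=w$ values. Now apply
Lemma~\ref{lem:geometric}.
\end{proof}

\subsection{Counting the branches}

\begin{theorem}
\label{thm:decoder}
If $(1+1/s)(m+s-1)\,t\le n-k$, then {\sf Extrapolate} outputs exactly the
codewords within distance $t$ of $y$. There are at most $q^{s-1}$ of them, and
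the algorithm uses $q^{s-1}(ns)^{O(1)}$ operations in $\F$.
\end{theorem}

\begin{proof}
The hypothesis implies \eqref{eq:budget}. Let $c$ be a codeword within distance
$t$ of $y$. By Lemma~\ref{lem:persist}, the branch that always guesses
$T_{j+d}=S_{j+d}(y-c)$ ends with $T_j=S_j(y-c)$ for all $j<n$. By
Lemma~\ref{lem:syndromes}, Step~3 outputs $c$ on this branch. The test in Step~3
rejects all other words.

Step~2 visits $k\le q-1$ consecutive indices $j$, so the points $\g^j$ are
distinct. At most $s-1$ of them are roots of the nonzero polynomial $P_d$. Hence
there are at most $q^{s-1}$ branches. Step~1 and the work on each branch take
$(ns)^{O(1)}$ operations by Gaussian elimination.
\end{proof}

\section{Reaching list decoding capacity}
\label{sec:capacity}

It remains to choose $s$ and $m$. We may assume $\eps\le1-R$, since otherwise
the decoding radius is negative and there is nothing to find.

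\begin{theorem}[Guruswami and Rudra]
\label{thm:capacity}
Let $0<R<1$ and $0<\eps\le1-R$. There is an explicit infinite family of folded
RS codes of rate at least $R$ with a deterministic list decoder for a fraction
$1-R-\eps$ of errors. For the code of block length $N$, the running time and the
list size are at most $(N/\eps^2)^{O(\eps^{-1}\log(1/R))}$, and the alphabet has
size at most $(N/\eps^2)^{O(1/\eps^2)}$.
\end{theorem}

\begin{proof}
Take
\[
s=\lceil 2(1-R)/\eps\rceil,\qquad m=s^2,\qquad k=\lceil Rn\rceil,\qquad
t=\lfloor(1-R-\eps)N\rfloor,
\]
where $q$ is any prime power greater than $2m$. The rate is at least $R$, and
$\g$ can be found by exhaustive search in time $q^{O(1)}$. Since
$\eps\ge2(1-R)/s$ and $(1-2/s)(s+1)^2\le s^2$,
\[
(1+1/s)(m+s-1)\,t\ \le\ (s+1)^2\,t\ \le\ (s+1)^2(1-2/s)(1-R)N\ \le\ (1-R)n .
\]
The integer $(s+1)^2t$ is therefore at most $\lfloor(1-R)n\rfloor=n-k$, and
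Theorem~\ref{thm:decoder} applies. It gives running time and list size
$q^{O(s)}$. The alphabet has size $q^m$.

As $(1-R)/\eps\ge1$, we have $s\le3(1-R)/\eps\le3\eps^{-1}\ln(1/R)$ and
$m\le9/\eps^2$. Also $q\le n+m\le18N/\eps^2$, and this is $(N/\eps^2)^{O(1)}$
because $N\ge2$. The stated bounds follow.
\end{proof}

\begin{remark}[Bursts in arbitrary positions]
The blocks entered the analysis only through the number of values of $i+b$ in
Lemma~\ref{lem:persist}. So the same algorithm, with $w=\ell+t(s-1)$ and the
corresponding test in Step~3, list decodes the unfolded RS code from any $t$
bursts of total length $\ell$, provided $(1+1/s)w\le n-k$.
\end{remark}

\begin{remark}[The candidates form an affine space]
The indices at which Step~2 branches depend only on $P_d$, and every $T_j$ is an
affine function of the guessed values. So the list lies in an affine space of
dimension at most $s-1$, which can be computed in time polynomial in $n$, $s$
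and $\log q$. This is the input required by the pruning algorithm
of~\cite{KRSW23}.
\end{remark}

\section{Concluding Remarks}
\label{sec:concl}

For $s=1$, {\sf Extrapolate} is the classical decoder and makes no guesses. As
$s$ grows, the same three steps correct the fraction
$\frac{s}{s+1}\cdot\frac{m}{m+s-1}\cdot(1-k/n)$ of errors, which approaches
capacity when $m$ grows faster than $s$.

We have treated only the main theorem of~\cite{GR08}. That paper also obtains
a radius approaching $1-R^{s/(s+1)}$ for fixed $s$, as well as soft decoding, by
using interpolants of higher degree. We do not know whether nonlinear
recurrences for the syndromes give equally short proofs of those results, or
whether they can simplify the decoding of unfolded RS codes in~\cite{BCPZZ26}.

\begin{thebibliography}{99}

\bibitem{Bla79}
R.~E. Blahut.
Transform techniques for error control codes.
\emph{IBM J. Res. Develop.}, 23(3):299--315, 1979.

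\bibitem{BCDZ25}
J.~Brakensiek, Y.~Chen, M.~Dhar, and Z.~Zhang.
Unique decoding of Reed-Solomon and related codes for semi-adversarial errors.
In \emph{Proc. ICALP}, 2026. arXiv:2504.10399.

\bibitem{BCPZZ26}
J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang, and K.~Z. Zheng.
Algorithmic list decoding of Reed-Solomon codes up to capacity.
arXiv:2609.08005, 2026.

\bibitem{CZ24}
Y.~Chen and Z.~Zhang.
Explicit folded Reed-Solomon and multiplicity codes achieve relaxed generalized
Singleton bounds. arXiv:2408.15925, 2024.

\bibitem{GZ61}
D.~Gorenstein and N.~Zierler.
A class of error-correcting codes in $p^m$ symbols.
\emph{J. SIAM}, 9(2):207--214, 1961.

\bibitem{Gur11}
V.~Guruswami.
Linear-algebraic list decoding of folded Reed-Solomon codes.
In \emph{Proc. 26th IEEE Conference on Computational Complexity}, 2011.
arXiv:1106.0436.

\bibitem{GR08}
V.~Guruswami and A.~Rudra.
Explicit codes achieving list decoding capacity: Error-correction with optimal
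redundancy. \emph{IEEE Trans. Inform. Theory}, 54(1):135--150, 2008.
arXiv:cs/0511072.

\bibitem{GRS}
V.~Guruswami, A.~Rudra, and M.~Sudan.
\emph{Essential Coding Theory}. Book draft.

\bibitem{GW13}
V.~Guruswami and C.~Wang.
Linear-algebraic list decoding for variants of Reed-Solomon codes.
\emph{IEEE Trans. Inform. Theory}, 59(6):3257--3268, 2013.

\bibitem{HKS26}
P.~Harsha, M.~Kumar, and R.~Saptharishi.
Reed-Solomon codes at capacity: Algorithmic list-decoding and proximity gaps.
arXiv:2610.08610, 2026.

\bibitem{Jer26}
F.~G. Jeronimo.
Algorithmic list decoding at capacity and optimal proximity gaps for
Reed-Solomon codes. arXiv:2609.05870, 2026.

\bibitem{KRSW23}
S.~Kopparty, N.~Ron-Zewi, S.~Saraf, and M.~Wootters.
Improved list decoding of folded Reed-Solomon and multiplicity codes.
\emph{SIAM J. Comput.}, 52(3):794--840, 2023.

\bibitem{Kra03}
V.~Y. Krachkovsky.
Reed-Solomon codes for correcting phased error bursts.
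\emph{IEEE Trans. Inform. Theory}, 49(11):2975--2984, 2003.

\bibitem{KR26}
M.~Kumar and N.~Ron-Zewi.
Advances in list decoding of polynomial codes. arXiv:2603.03841, 2026.

\bibitem{PV05}
F.~Parvaresh and A.~Vardy.
Correcting errors beyond the Guruswami-Sudan radius in polynomial time.
In \emph{Proc. 46th FOCS}, pages 285--294, 2005.

\bibitem{Pet60}
W.~W. Peterson.
Encoding and error-correction procedures for the Bose-Chaudhuri codes.
\emph{IRE Trans. Inform. Theory}, 6(4):459--470, 1960.

\bibitem{RR00}
R.~M. Roth and G.~Ruckenstein.
Efficient decoding of Reed-Solomon codes beyond half the minimum distance.
\emph{IEEE Trans. Inform. Theory}, 46(1):246--257, 2000.

\bibitem{SZ94}
B.~Salvy and P.~Zimmermann.
GFUN: A Maple package for the manipulation of generating and holonomic functions
in one variable. \emph{ACM Trans. Math. Software}, 20(2):163--177, 1994.

\bibitem{Vad12}
S.~Vadhan.
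Pseudorandomness.
\emph{Found. Trends Theor. Comput. Sci.}, 7(1--3):1--336, 2012.

\bibitem{WB86}
L.~R. Welch and E.~R. Berlekamp.
Error correction for algebraic block codes. US Patent 4,633,470, 1986.

\bibitem{ZGA11}
A.~Zeh, C.~Gentner, and D.~Augot.
An interpolation procedure for list decoding Reed-Solomon codes based on
generalized key equations.
\emph{IEEE Trans. Inform. Theory}, 57(9):5946--5959, 2011.

\end{thebibliography}

\end{document}
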